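\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Riesz potential estimates for nonlocal parabolic equations]
{Riesz potential estimates for the gradient of solutions to nonlocal degenerate and singular parabolic equations}
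\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pointwise gradient bounds for the measure data problem
\[
\partial_tu+\mathrm{P.V.}\int_{\R^n}\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\dd y=\mu,
\]
where $0<s<1$, $p>1$ and $sp>\max\{1,p-1,n(2-p)\}$. The spatial gradient exists wherever a linear caloric Riesz potential of $\mu$ is finite, and it is controlled by this potential and a parabolic tail. A Lorentz space criterion for continuity of the gradient follows. The argument is carried out in intrinsic cylinders and separates slopes near zero from slopes away from zero.
\end{abstract}
\maketitle

\section{Introduction}
A central theme of nonlinear potential theory is that solutions of
\begin{equation}\label{local}
\partial_tu-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\mu
\end{equation}
obey pointwise estimates similar to those which the heat kernel gives for $p=2$. After the work of Duzaar and Mingione \cite{DM}, Kuusi and Mingione showed for $p\ge2$ that the gradient is bounded by a \emph{linear} Riesz potential of $\mu$. They treated the stationary case in \cite{KM1} and the evolutionary case, where the potential is built on intrinsic cylinders, in \cite{KM2}. For the singular case $p<2$, see \cite{DZ,KM3}.

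The nonlocal counterpart of \eqref{local} is
\begin{equation}\label{eq}
\partial_tu+\cL u=\mu,\qquad
\cL u(x,t)=\mathrm{P.V.}\int_{\R^n}\frac{J(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\dd y,
\end{equation}
where $J(a)=|a|^{p-2}a$. Kuusi, Mingione and Sire \cite{KMS} estimated stationary solutions by Wolff potentials. Potential estimates for the gradient were obtained by Kuusi, Nowak and Sire \cite{KNS} for linear equations, and by Diening, Kim, Lee and Nowak \cite{DKLN1,DKLN2} for nonlinear elliptic and parabolic equations with the growth $p=2$.

For $p\ne2$, even the homogeneous equation has been understood only lately. H\"older continuity is proved in \cite{BK,Liao}, and Lipschitz bounds in \cite{BT,JSU,P}. Giovagnoli, Jesus and Silvestre obtained $C^{1,\alpha}$ estimates for $2<p<2/(1-s)$, first for stationary solutions \cite{GJS1} and then for time dependent ones \cite{GJS2}. The stationary singular case with $sp>p-1$ is due to Zhang \cite{Z}. Further gradient estimates for the stationary superquadratic equation are given by Li and Zhang \cite{LZ}.

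To our knowledge, no potential estimate for the gradient is known for the evolution equation \eqref{eq} with $p\neq2$. We prove the nonlocal analogue of the theorem of \cite{KM2} in the range
\begin{equation}\label{range}
0<s<1,\qquad p>1,\qquad sp>\max\{1,\;p-1,\;n(2-p)\}.
\end{equation}
For $p\ge2$, condition \eqref{range} reduces to $sp>p-1$. This is the whole natural range, since for $sp\le p-1$ even Lebesgue measure has infinite potential. For $p<2$ and $s=1$, the condition would read $p>2n/(n+1)$. We do not prove that the restrictions for $p<2$ are necessary. The stationary Riesz estimate is a corollary. For $p>2$ that corollary may overlap with \cite{LZ}, and we claim no priority for that special case.

Our starting point is the scheme used by Q.~Li \cite{Li} for nonlocal doubly degenerate equations, which goes back to \cite{BDL,Di}. There one iterates in intrinsic cylinders under a parabolic tail condition, treats separately the scales at which the solution is near zero and away from zero, and removes the degeneracy in the second case by a change of variables. We apply this scheme to the slope of $u$. Away from zero, we subtract an affine function and divide by the excess. This gives a decay estimate whose error is linear in $\mu$. Near zero we need no rate at all, only that the excess remains small. No solution of the homogeneous equation is used for comparison. The main obstacle is that, for $p>2$, a measure creates peaks whose tails are not bounded in time. For this reason all estimates are made modulo functions of time.

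Several other ideas are borrowed. The bounded test functions come from \cite{BG,KiM,KMS}, and the exit time argument from \cite{KM1,KM2}. Shrinking level sets by means of the interaction between distant levels is the device of \cite{CCV,Li,Liao}. Blow-up combined with a Liouville theorem is used as in \cite{S}, and moving a derivative onto the kernel in the far field as in \cite{GJS1}.

Section 2 contains the notation and the results. In Section 3 we derive a Caccioppoli inequality and its consequences. Section 4 treats slopes away from zero. Section 5 treats the remaining case and concludes the proofs.

\section{Statement of the main result}
Let $n\ge2$, let $\Omega\subset\R^n$ be open and let $\Omega_T=\Omega\times(0,T)$. We assume \eqref{range} throughout, fix $m>\max\{1,p-1\}$ and put
\[
\sigma=sp+2-p\in(1,2).
\]
The data are $\{n,s,p,m\}$, and $\gamma$ denotes constants depending on the data. In double integrals we write
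\[
h=x-y,\qquad K=K(h)=|h|^{-n-sp},\qquad \D w=w(x,t)-w(y,t).
\]
For $z_0=(x_0,t_0)$ and $\lambda>0$, the intrinsic cylinder attached to the oscillation $\lambda r$ is
\[
Q_r^\lambda(z_0)=B_r(x_0)\times(t_0-\lambda^{2-p}r^\sigma,t_0].
\]
We drop $\lambda$ if $\lambda=1$, and $z_0$ if $z_0=0$. Thus $Q_r=B_r\times I_r$ with $I_r=(-r^\sigma,0]$. The space $L^{p-1}_{sp}(\R^n)$ consists of all $f$ with $\int|f|^{p-1}(1+|y|)^{-n-sp}\dd y<\infty$. For $Q=B_r(x_0)\times I$ we set, following \cite{BK,Li},
\[
\Tail_m(u;Q)=\bigg(\fint_I\Big(r^{sp}\int_{\R^n\setminus B_r(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\dd y\Big)^{\frac m{p-1}}\dd t\bigg)^{\frac1m}.
\]
The size of $u$ and the caloric Riesz potential of $\mu$ are
\[
\cN(u;Q)=\frac1r\Big(\fint_Q|u|^m\Big)^{\frac1m}+\frac1r\Tail_m(u;Q),\qquad
\I_\lambda(z_0,R)=\int_0^R\frac{|\mu|\big(\overline{Q_r^\lambda(z_0)}\big)}{r^{n+1}}\frac{\mathrm dr}r.
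\]

\begin{definition}
For $\mu\in L^1_{\rm loc}(\Omega_T)$, a weak solution of \eqref{eq} is a function
\[
u\in C_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(0,T;W^{s,p}_{\rm loc}(\Omega))\cap L^m_{\rm loc}(0,T;L^{p-1}_{sp}(\R^n))
\]
that belongs to $L^m_{\rm loc}(\Omega_T)$ and satisfies, for all $\varphi\in C_c^\infty(\Omega_T)$,
\[
-\iint u\,\partial_t\varphi\dd x\dd t+\frac12\iiint J(\D u)\,\D\varphi\,K\dd x\dd y\dd t=\iint\mu\varphi\dd x\dd t.
\]
For a signed Radon measure $\mu$, we call $u$ a SOLA (solution obtained as a limit of approximations) if there are weak solutions $u_k$ with data $\mu_k\rightharpoonup\mu$ such that $u_k\to u$ in $L^m_{\rm loc}(\Omega_T)$ and in $L^m_{\rm loc}(0,T;L^{p-1}_{sp}(\R^n))$, and $\limsup_k\|\mu_k\|_{L^1(C)}\le|\mu|(C)$ for all compact $C\subset\Omega_T$.
\end{definition}

Every weak solution is a SOLA. Our main result reads as follows.

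\begin{theorem}\label{main}
There is a constant $\gamma_*$, depending only on the data, with the following property. Let $u$ be a SOLA of \eqref{eq}, let $Q_R^\lambda(z_0)\Subset\Omega_T$, and suppose that
\begin{equation}\label{hyp}
\gamma_*\big[\I_\lambda(z_0,R)+\cN(u;Q_R^\lambda(z_0))\big]\le\lambda.
\end{equation}
Then there is a vector $\nabla u(z_0)$ such that
\begin{equation}\label{diff}
\lim_{r\downarrow0}\ \esssup_{t_0-\lambda^{2-p}r^\sigma<t<t_0}\ \inf_{c\in\R}\fint_{B_r(x_0)}\frac{|u(x,t)-c-\nabla u(z_0)\cdot(x-x_0)|}{r}\dd x=0,
\end{equation}
and
\[
|\nabla u(z_0)|\le\lambda.
\]
If $u$ has a locally integrable weak spatial gradient, then $\nabla u(z_0)$ agrees with it at almost every such point $z_0$.
\end{theorem}

The parameter $\lambda$ can always be eliminated.

\begin{corollary}\label{cor1}
Let $u$ be a SOLA and let $Q_R(z_0)\Subset\Omega_T$. Put $\cN=\cN(u;Q_R(z_0))$. If $\I=\I_1(z_0,R)$ is finite, then $\nabla u(z_0)$ exists and
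\[
|\nabla u(z_0)|\le
\begin{cases}
\gamma\,\I+\gamma(1+\cN)^{\frac m{m+2-p}},&p\ge2,\\
\gamma(1+\I+\cN)^{\frac\sigma{sp-n(2-p)}},&p<2.
\end{cases}
\]
If $\I_1(\cdot,r)\to0$ locally uniformly as $r\downarrow0$, then the distributional spatial gradient of $u$ is continuous in $\Omega_T$. This holds if $\mu$ lies locally in the Lorentz space $L^{\frac{n+\sigma}{\sigma-1},1}$.
\end{corollary}

\begin{corollary}\label{cor2}
Let $u$ be a stationary SOLA of $\cL u=\mu$ in $\Omega$, meaning that $u_k$ and $\mu_k$ do not depend on time. If $B_R(x_0)\Subset\Omega$, then
\[
|\nabla u(x_0)|\le\gamma\bigg(\int_0^R\frac{|\mu|(B_r(x_0))}{r^{\,n-(sp-p+1)}}\frac{\mathrm dr}r\bigg)^{\frac1{p-1}}+\gamma\,\cN(u;B_R(x_0)\times(0,1))
\]
whenever the right-hand side is finite. If $\mu\in L^{\frac n{sp-p+1},1}$ locally, then $u\in C^1(\Omega)$.
\end{corollary}

The only regularity theorem that we quote is the following case of Prasad's Lipschitz estimate, which holds for all $p>1$ with $sp>p-1$.

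\begin{lemma}[{\cite[Theorem 1.1]{P}}]\label{lip}
Let $U$ be a locally bounded weak solution with $\mu=0$ in a neighbourhood of $\overline{B_1}\times[t_0-1,t_0]$, whose $L^{p-1}_{sp}$ norm is locally bounded in time. Suppose that $|U|\le M$ on this cylinder and that $\int_{|y|>1}|U(y,t)|^{p-1}K(y)\dd y\le M$ for a.e. $t\in(t_0-1,t_0)$. Then $U(\cdot,t_0)$ is Lipschitz in $B_{1/4}$, with a constant depending only on $n,s,p,M$.
\end{lemma}

We now fix some exponents. Put
\[
\bar p=(p-2)_+,\qquad\kappa=sp-\bar p=\min\{sp,\sigma\},\qquad\tau=\frac\kappa n-(2-p)_+.
\]
Condition \eqref{range} says exactly that $\kappa>1$ and $\tau>0$. Choose $d\in(0,1)$ so small that $d(2+\bar p)\le\tau/2$ and $(1+d)(1+\bar p)\le m$. Set
\[
\beta=1+d(1+\bar p),\quad q=\beta+\bar p,\quad\vartheta=\frac q{p-1},\quad\alpha=\frac12\min\Big\{\kappa-1,\frac d{1+d}\Big\}.
\]
Then $q=(1+d)(1+\bar p)\le m$, $\vartheta\ge1+d$ and $\sigma(1-1/\vartheta)\ge2\alpha$. For $\epsilon\in(0,1]$ let
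\[
\Phi_\epsilon(b)=|b|^\beta+\epsilon^{\bar p}|b|^q,\qquad\text{so that}\quad\Phi_1(\epsilon b)=\epsilon^\beta\Phi_\epsilon(b).
\]

Fix a radial function $0\le\zeta\in C_c^\infty(B_1)$ with integral one. The mean, the slope and the excess of $u$ at scale $R$ are
\begin{gather*}
(u)_R(t)=\int u(Rx,t)\zeta(x)\dd x,\qquad\xi(R)=-\frac1R\fint_{I_R}\int u(Rx,t)\nabla\zeta(x)\dd x\dd t,\\
E(R)=\big[u-(u)_R-\xi(R)\cdot x\big]_R,\\
\text{where}\quad[W]_R=\esssup_{t\in I_R}\fint_{B_R}\frac{|W|}R\dd x+\Big(\fint_{Q_R}\Phi_1\Big(\frac WR\Big)\Big)^{\frac1\beta}.
\end{gather*}
The function $\xi\cdot x+c(t)$ has mean $c(t)$ and slope $\xi$ at every scale. Hence there is $\gamma_1\ge1$, depending on the data, such that
\begin{equation}\label{tele}
\begin{gathered}
|\xi(R)-\xi(R/2)|+R^{-1}\esssup_{I_R}|(u)_R-(u)_{R/2}|\le\gamma_1E(R),\\
E(R/2)\le\gamma_1E(R)\quad\text{if }E(R)\le1.
\end{gathered}
\end{equation}
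The rescaling $u\mapsto u(rx,r^\sigma t)/r$ preserves the form of \eqref{eq}. It carries $\xi(R)$, $E(R)$ and $R^{-n-1}|\mu|(Q_R)$ to the same quantities at scale $R/r$. A \emph{dyadic} number is one of $1,2,4,\dots$.

\begin{definition}
Let $M\ge1$ and let $L$ be dyadic. A weak solution $u$ in $Q_L$, with the above integrability up to $t=0$, is $M$-admissible if
\[
|\xi(R)|+E(R)\le M\ \text{ for all dyadic }R\le L,\qquad\Tail_q(u-(u)_L;Q_L)\le ML.
\]
For such $u$ we put, with maxima over dyadic $R\le L$,
\[
\cE(u)=\max_RR^{-\alpha}E(R),\qquad\cA(u)=L^{-\alpha}+\max_RR^{-\alpha}\frac{|\mu|(Q_R)}{R^{n+1}}.
\]
\end{definition}

\section{Caccioppoli inequality}
In this section the constants may also depend on $M$. Let $\xi\in\R^n$ and $\epsilon\in(0,1]$ satisfy $M^{-1}\le|\xi|+\epsilon\le2M$, and write $\xi=|\xi|e$ with $|e|=1$. The substitution $u=\xi\cdot x+\epsilon w$ leads to the flux
\[
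\Gamma(h,b)=\epsilon^{-1}\big[J(\xi\cdot h+\epsilon b)-J(\xi\cdot h)\big].
\]
It satisfies $\Gamma(-h,-b)=-\Gamma(h,b)$ and has the sign of $b$. Its modulus is comparable to $g(h,|b|)$, where
\[
g(h,b)=(|\xi\cdot h|+\epsilon b)^{p-2}b
\]
is increasing in $b\ge0$. The weight $A(h)=(|e\cdot h|/|h|)^{-(2-p)_+}$ is integrable on the unit sphere, and for $b\ge1$ we have
\begin{equation}\label{g}
g(h,b|h|)\le\gamma A(h)|h|^{p-1}\big(b+\epsilon^{\bar p}b^{1+\bar p}\big),\qquad\int_{|h|<\delta}A|h|^pK\dd h=\gamma\delta^{2-\sigma}.
\end{equation}

\subsection{The energy estimate}
Let $0<\rho\le\min\{1,r\}$ and $I=[t_1,0]$. Suppose that $w\in C(I;L^2(B_{r+2\rho}))\cap L^p(I;W^{s,p}(B_{r+2\rho}))$ is a weak solution of
\begin{equation}\label{weq}
\partial_tw+\int_{|h|<\rho}\Gamma(h,\D w)K\dd y=f\quad\text{in }B_{r+\rho}\times I,\qquad f\in L^1.
\end{equation}
Then $-w$ solves an equation of the same type, with $-\xi$ and $-f$. We abbreviate $\Gamma=\Gamma(h,\D w)$ and $w_l=(w-l)_+$. For $b\ge0$ let $\phi(b)=1-(1+b)^{-d}$ and $\Psi(b)=\int_0^b\phi$. Note that $\Psi(b)$ is comparable to $\min\{b,b^2\}$. Define
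\[
D=\sup_{t\in I}\int_{B_r}\Psi(w_l)\dd x+\int_I\iint_{\substack{B_r\times B_r\\|h|<\rho}}|\Gamma|\,|\D\phi(w_l)|\,K\dd x\dd y\dd t.
\]

\begin{lemma}\label{cac}
For every $l\in\R$,
\begin{multline*}
D\le\gamma\int_{B_{r+\rho}}\Psi(w_l)(x,t_1)\dd x+\gamma\iint_{(B_{r+\rho}\times I)\cap\{w>l\}}f_+\\
+\frac\gamma{\rho^{2+\bar p}}\iint_{(B_{r+2\rho}\times I)\cap\{w>l\}}\big(1+\Phi_\epsilon(w_l)\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_{r+\rho})$ satisfy $0\le\chi\le1$, $\chi=1$ on $B_r$ and $|\nabla\chi|\le2/\rho$. We test \eqref{weq} with $\varphi=\phi(w_l)\chi^{2+\bar p}$ on $(t_1,t)$. This is justified by mollification in time, since $\partial_tw\in L^{p'}(W^{-s,p'})+L^1$ and $\phi$ is bounded and Lipschitz. The time derivative gives the increment of $\int\Psi(w_l)\chi^{2+\bar p}$. Since $0\le\varphi\le1$, the right-hand side gives at most the integral of $f_+$ over $\{w>l\}$.

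It remains to estimate $\Gamma\,\D\varphi$. If $w\le l$ at one of the points $x,y$, then
\[
\Gamma\,\D\varphi\ge|\Gamma|\,|\D\phi(w_l)|\min\{\chi(x),\chi(y)\}^{2+\bar p}.
\]
Otherwise put $P=1+\max\{w_l(x),w_l(y)\}$ and $\bar\chi=\max\{\chi(x),\chi(y)\}$. We may assume $\bar\chi>0$. Then $|\D\phi(w_l)|\ge d\,|\D w|P^{-1-d}$ and
\[
\Gamma\,\D\varphi\ge|\Gamma|\Big(\bar\chi^{2+\bar p}|\D\phi(w_l)|-\gamma\bar\chi^{1+\bar p}\frac{|h|}\rho\Big).
\]
Let $b=\gamma'P^{1+d}/(\rho\bar\chi)$ with $\gamma'$ large. If $|\D w|\ge b|h|$, the negative term is at most half of the positive one. If $|\D w|<b|h|$, then by \eqref{g} it is at most $\gamma\rho^{-2-\bar p}A|h|^p\Phi_\epsilon(P)$. We integrate against $K$ and use \eqref{g} once more.
\end{proof}

The next lemma takes the place of a Sobolev inequality. Let $D^\pm$ denote the quantity $D$ for $\pm w$ and $l=0$.

\begin{lemma}\label{shrink}
\emph{(a)} There is $\gamma_0=\gamma_0(n)$ such that, if $\theta>0$ and $\gamma_0^nD\le\rho^n\Psi(\theta)$, then
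\[
\iint_{(B_{r-\rho}\times I)\cap\{w>l+2\theta\}}\big(1+\Phi_\epsilon(w_l)\big)\le\gamma D^{1+\frac\kappa n}\max\{\theta^{-\tau/2},\theta^{-4-\bar p}\}.
\]
\emph{(b)} For $\Lambda\ge1$ and $0<\delta\le\rho$,
\[
\int_I\iint_{\substack{B_r\times B_r\\|h|<\delta}}|\Gamma||h|K\le\frac\gamma\Lambda(D^++D^-)+\gamma\Lambda^{1+\bar p}\delta^{2-\sigma}\iint_{B_r\times I}\big(1+\Phi_\epsilon(w)\big).
\]
\end{lemma}

\begin{proof}
(a) We may assume $D>0$. Let $\mathcal C=\{h:|e\cdot h|\ge|h|/2\}$ and $r_*=\gamma_0(D/\Psi(\theta))^{1/n}\le\rho$. We choose $\gamma_0$ so that $\{h\in\mathcal C:r_*/2<|h|<r_*\}$ has measure $2D/\Psi(\theta)$. At each time, $|B_r\cap\{w_l>\theta\}|\le D/\Psi(\theta)$.

Let $x\in B_{r-\rho}$ and $w_l(x,t)>2\theta$. Then at least half of the above vectors $h$ give $w_l(y,t)\le\theta$. For them,
\[
|\Gamma|\,|\D\phi(w_l)|\ge\gamma^{-1}(|\xi|r_*+\epsilon\theta)^{p-2}\theta^2(1+\theta)^{-1-d}.
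\]
Therefore the measure $V(\theta)$ of $(B_{r-\rho}\times I)\cap\{w_l>2\theta\}$ satisfies
\[
V(\theta)\le\gamma Dr_*^{sp}(|\xi|r_*+\epsilon\theta)^{2-p}\theta^{-2}(1+\theta)^{1+d}.
\]
The number $|\xi|r_*+\epsilon\theta$ is at most $\gamma(1+\theta)$, at least $r_*\min\{1,\theta\}/M$, and at least $\epsilon\theta$. For $\theta\le1$ this gives $V(\theta)\le\gamma D^{1+\kappa/n}\theta^{-4-\bar p}$. For $\theta\ge1$ it gives
\[
\Phi_\epsilon(\theta)V(\theta)\le\gamma D^{1+\frac\kappa n}\theta^{\beta-1+d-\tau}\le\gamma D^{1+\frac\kappa n}\theta^{-\tau/2}.
\]
We apply these bounds to $2^i\theta$ and sum over $i\ge0$.

(b) Put $P=1+\max\{|w(x)|,|w(y)|\}$. Then
\[
G:=|\D\phi(w_+)|+|\D\phi(w_-)|\ge d\,|\D w|P^{-1-d}.
\]
If $|\D w|\ge\Lambda P^{1+d}|h|$, then $|\Gamma||h|\le\gamma\Lambda^{-1}|\Gamma|G$. Otherwise \eqref{g} gives $|\Gamma||h|\le\gamma\Lambda^{1+\bar p}A|h|^p\Phi_\epsilon(P)$. Integration proves (b).
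\end{proof}

\subsection{Tail estimates}
Let $u$ be $M$-admissible in $Q_L$. We use two kinds of pairs $(\xi,\epsilon)$:
\begin{itemize}
\item \textbf{Type I.} $\xi=\xi(1)$ with $|\xi|\ge1/M$, and $\epsilon=\cE(u)\in(0,1]$.
\item \textbf{Type II.} $|\xi|\le M$ and $\epsilon=1$.
\end{itemize}
Put $W=u-(u)_1-\xi\cdot x$ and $\epsilon_S=\min\{1,\epsilon S^\alpha\}$. Summing \eqref{tele}, we obtain for dyadic $H\le S\le L$
\begin{equation}\label{growth}
\sup_{t\in I_H}\fint_{B_S}|W|\dd x\le\gamma_HS\epsilon_S,\qquad\int_{I_H}\fint_{B_S}\Phi_1\Big(\frac WS\Big)\dd x\dd t\le\gamma_HS^\sigma\epsilon_S^\beta.
\end{equation}
Here and below a subscript indicates an additional dependence of a constant. Fix a radial cutoff $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$. Set
\[
K^R(h)=(1-\psi(h/R))K(h),\qquad F^R(x,t)=\int J(\D u)K^R(h)\dd y.
\]

\begin{lemma}\label{tail}
Let $H,R$ be dyadic with $4H\le R\le L/4$. There is $c\in L^1(I_H)$ such that
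\[
\|F^R-c\|_{L^1(Q_H)}\le\gamma_H\big(\epsilon R^{-\alpha}+L^{-2\alpha}\big).
\]
For Type II we have in addition $\sgn(u-(u)_1)(F^R-c)\ge-\Theta(t)$ in $Q_H$, where $\|\Theta\|_{L^\vartheta(I_H)}\le\gamma_H$.
\end{lemma}

\begin{proof}
Step 1: \emph{Type II.} Put $V=u-(u)_1$ and
\[
c(t)=\int J(-V(y,t))K^R(y)\dd y,\qquad\Theta_R(t)=\int_{|y|>R/4}\frac{(|y|+|V(y,t)|)^{p-1}}{|y|^{n+sp+1}}\dd y.
\]
By \eqref{growth} for the pair $(0,1)$, the annulus $S/2<|y|<S$ contributes at most $\gamma_HS^{-\sigma+\sigma/\vartheta}\le\gamma_HS^{-2\alpha}$ to the $L^\vartheta(I_H)$ norm of $\Theta_R$. By the tail bound and $|(u)_L-(u)_1|\le\gamma_HL$, the set $|y|>L$ contributes at most $\gamma_HL^{-2\alpha}$. Hence $\|\Theta_R\|_{L^\vartheta(I_H)}\le\gamma_HR^{-2\alpha}$.

For $x\in B_H$, the kernel $K^R(x-y)$ vanishes unless $|y|>R/4$. It is at most $\gamma K(y)$, and it differs from $K^R(y)$ by at most $\gamma_HK(y)/|y|$. Thus
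\[
\Big|\int J(-V(y,t))K^R(x-y)\dd y-c(t)\Big|\le\gamma_H\Theta_R(t).
\]
Since $J$ is increasing, the one-sided bound follows. Next, $|J(a+b)-J(b)|$ is at most $\gamma|a|^{p-1}$ if $p\le2$, and at most $\gamma(|a|^{p-1}+|a||b|^{p-2})$ if $p>2$. So
\[
|F^R-c|\le\gamma_H\big[R^{-sp}|V(x,t)|^{p-1}+(1+|V(x,t)|)\Theta_R(t)\big].
\]
Together with \eqref{growth}, this gives
\begin{equation}\label{crude}
\|F^R-c\|_{L^1(Q_H)}\le\gamma_HR^{-2\alpha}.
\end{equation}

Step 2: \emph{Type I.} We apply \eqref{crude} to $F^{L/4}$. It then suffices to show that, for dyadic $S\in[R,L/8]$, the function $F^S-F^{2S}$ differs from a function of time by at most $\gamma_H\epsilon S^{-\alpha}$ in $L^1(Q_H)$. The kernel $K_S=K^S-K^{2S}$ is even and supported in $S/2\le|h|\le2S$. Therefore
\[
F^S-F^{2S}=\int_{B_{4S}}G\,K_S(h)\dd y,\qquad G=J(\xi\cdot h+\D W)-J(\xi\cdot h).
\]

If $p\le2$, then $|G|\le\gamma|\xi\cdot h|^{p-2}(|W(x)|+|W(y)|)$. The factor $|\xi\cdot h|^{p-2}$ has integral at most $\gamma_H$ over $x\in B_H$, and at most $\gamma S^n$ over $y\in B_{4S}$. By \eqref{growth}, the $L^1(Q_H)$ norm is at most $\gamma_H\epsilon S^{1+\alpha-sp}\le\gamma_H\epsilon S^{-\alpha}$.

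If $p>2$, let $Z(t)=\{y\in B_{4S}:|W(y,t)|>S\}$. For $y\notin Z(t)$,
\[
|G|\le\gamma S^{p-2}(|W(x)|+|W(y)|)+\gamma|W(x)|^{p-1}.
\]
For $y\in Z(t)$ put $G_0=J(-\xi\cdot y-W(y))-J(-\xi\cdot y)$, which does not depend on $x$. Since $1\le|W(y)|^{p-2}\le|W(y)|^{p-1}/S$, we have
\[
|GK_S(h)-G_0K_S(y)|\le\frac{\gamma_H}{S^{n+sp}}\Big[|W(x)|^{p-1}+(1+|W(x)|)\frac{|W(y)|^{p-1}}S\Big].
\]
We subtract $\int_{Z(t)}G_0K_S(y)\dd y$ and integrate over $Q_H$. By \eqref{growth} and H\"older's inequality, the result is at most
\[
\gamma_H\big[\epsilon S^{1+\alpha-\sigma}+S^{-sp}\epsilon^{\beta/\vartheta}+S^{-\sigma+\sigma/\vartheta}\epsilon_S^{\beta/\vartheta}\big].
\]
Here $\vartheta=1+d\le\beta$, so this is at most $\gamma_H\epsilon S^{-\alpha}$.
\end{proof}

\subsection{Compactness}
\begin{lemma}\label{compact}
Let $u_k$ be $M$-admissible. Let the pairs $(\xi_k,\epsilon_k)$ be all of Type I with $\epsilon_k\to0$, or all of Type II. Assume that $\cA(u_k)/\epsilon_k\to0$, and put $w_k=W_k/\epsilon_k$. Along a subsequence, $\xi_k\to\xi$ and $w_k\to w$ in $L^1(Q_H)$ for every $H$. Moreover,
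\begin{equation}\label{limit}
\iint w\,\partial_t\varphi=\lim_{\substack{R\to\infty\\R\text{ dyadic}}}\frac12\iiint\Gamma_\infty\,\D\varphi\,\psi(h/R)K
\end{equation}
for all $\varphi\in C_c^\infty(\R^n\times(-\infty,0))$ with $\int\varphi\dd x=0$ at each time. Here
\[
\Gamma_\infty=J'(\xi\cdot h)\D w\ \text{ for Type I},\qquad\Gamma_\infty=J(\xi\cdot h+\D w)-J(\xi\cdot h)\ \text{ for Type II}.
\]
If $w=0$, then $[W_k]_1/\epsilon_k\to0$ along the subsequence.
\end{lemma}

\begin{proof}
Step 1: \emph{Uniform bounds.} Fix dyadic numbers $H\ge8$ and $R\ge4H$. By assumption $L_k\to\infty$, and both $L_k^{-\alpha}$ and $|\mu_k|(Q_H)$ are $o(\epsilon_k)$. Let $c_k$ be given by Lemma \ref{tail}. Since $J(\xi_k\cdot h)$ is odd in $h$, we have in $Q_H$
\begin{equation}\label{wk}
\partial_tw_k+\int_{|h|<1}\Gamma_kK\dd y=f_k+b_k(t),
\end{equation}
where $b_k=-\epsilon_k^{-1}(c_k+\frac{\mathrm d}{\mathrm dt}(u_k)_1)\in L^1(I_H)$ and
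\[
f_k=\epsilon_k^{-1}(\mu_k-F_k^R+c_k)-\int_{|h|\ge1}\Gamma_k\psi(h/R)K\dd y.
\]
By \eqref{g},
\begin{equation}\label{mid}
|\Gamma_k|\le\gamma_{\delta,R}A_k(h)\big(1+\Phi_{\epsilon_k}(w_k(x))+\Phi_{\epsilon_k}(w_k(y))\big)\quad\text{for }\delta\le|h|\le R.
\end{equation}
Hence $\|f_k\|_{L^1(Q_H)}\le\gamma_{H,R}$ for large $k$. As $\int w_k\zeta\dd x=0$ at each time, testing \eqref{wk} with $\zeta$ gives
\begin{equation}\label{bk}
\|b_k\|_{L^1(I_H)}\le\gamma\|f_k\|_{L^1(Q_H)}+\gamma\int_{I_H}\iint_{\substack{B_2\times B_2\\|h|<1}}|\Gamma_k||h|K.
\end{equation}
Now take $R=4H$, $r=H-2$, $\rho=1$ and $I=\overline{I_H}$. Lemma \ref{cac} and \eqref{growth} yield $D_k^\pm\le\gamma_H(1+\|b_k\|_{L^1})$. We insert Lemma \ref{shrink}(b) in \eqref{bk} and choose $\Lambda$ so large that $\|b_k\|_{L^1}$ can be absorbed. This proves
\begin{equation}\label{apriori}
D_k^++D_k^-+\|b_k\|_{L^1(I_H)}\le\gamma_H.
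\end{equation}
Since $H$ is arbitrary, Lemma \ref{shrink} has two consequences on every bounded cylinder. First, the functions $\Phi_{\epsilon_k}(w_k)$ are uniformly integrable. Second, the integral of $|\Gamma_k||h|K$ over $|h|<\delta$ tends to zero with $\delta$, uniformly for large $k$.

Step 2: \emph{Convergence.} Let $v_k$ be the truncation of $w_k$ at the levels $\pm\theta$. Let $\mathcal C_k$ be the cone in the proof of Lemma \ref{shrink}. For $h\in\mathcal C_k\cap B_1$ we have
\[
|h|^{\bar p}|\D v_k|^{2+\bar p}\le\gamma_\theta|\Gamma_k|\big(|\D\phi((w_k)_+)|+|\D\phi((w_k)_-)|\big).
\]
Let $\chi_\delta$ be a rotated and dilated copy of a fixed mollifier, supported in $\mathcal C_k\cap B_\delta$. By \eqref{apriori},
\[
\iint_{Q_{H/2}}|v_k-\chi_\delta*v_k|^{2+\bar p}\le\gamma_{H,\theta}\delta^\kappa.
\]
By uniform integrability, $w_k-\chi_\delta*w_k\to0$ in $L^1(Q_{H/2})$ as $\delta\to0$, uniformly in $k$. For fixed $\delta$, the functions $\chi_\delta*w_k$ are bounded in $W^{1,1}(Q_{H/2})$, by \eqref{wk} and Step 1. So a diagonal subsequence converges in every $L^1(Q_H)$ and almost everywhere.

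We test \eqref{wk} with $\varphi$, which removes $b_k$. The region $|h|<\delta$ is uniformly negligible by Step 1, and the same holds for the limit by Fatou's lemma. On $\delta\le|h|\le R$ we use \eqref{mid} and Vitali's theorem. By Lemma \ref{tail}, the remaining terms are $O(R^{-\alpha})+o(1)$. This proves \eqref{limit}.

Step 3: \emph{The case $w=0$.} Now $\Phi_{\epsilon_k}(w_k)\to0$ in $L^1$ on bounded cylinders, and so does the flux $|\Gamma_k||h|K$. Take $H=8$ and any dyadic $R\ge32$. Lemma \ref{tail} and \eqref{bk} give
\[
\limsup_k\|f_k+b_k\|_{L^1(Q_8)}\le\gamma R^{-\alpha}.
\]
Choose initial times in $(-2,-1)$ at which $\int_{B_8}|w_k|\dd x\to0$. For every $l>0$, Lemma \ref{cac} yields
\[
\limsup_k\,\sup_{t\in I_1}\int_{B_1}\Psi((\pm w_k-l)_+)\dd x\le\gamma R^{-\alpha}.
\]
Letting $R\to\infty$ and then $l\to0$, we get $\sup_{I_1}\int_{B_1}|w_k|\dd x\to0$. Hence $[W_k]_1/\epsilon_k\to0$.
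\end{proof}

\section{Reduction of the excess away from zero}
When the slope is large compared with the excess, the limit equation is linear. We first classify its solutions.

\begin{lemma}\label{linear}
Let $\xi\ne0$. Suppose that $w$ satisfies \eqref{limit} with $\Gamma_\infty=J'(\xi\cdot h)\D w$, that $(w)_1=0$, and that for some constant $C$
\begin{equation}\label{wgrowth}
\esssup_{t\in I_R}\fint_{B_R}|w-(w)_R|\dd x\le CR^{1+\alpha}\qquad\text{for all dyadic }R.
\end{equation}
Then $w=\xi'\cdot x$ for a constant vector $\xi'$.
\end{lemma}

\begin{proof}
Put $\omega(x)=(1+|x|)^{-n-\kappa}$ and
\[
\cL_\xi\varphi(x)=\frac12\int\big(2\varphi(x)-\varphi(x+h)-\varphi(x-h)\big)J'(\xi\cdot h)K\dd h.
\]
Let $\pi$ be the measure $J'(\xi\cdot h)K\dd h$ restricted to $|h|\ge1$. Then $\pi(B_1(x))\le C\omega(x)$, and therefore $\pi*\omega\le C\omega$. So $\cL_\xi\varphi=O(\omega)$ whenever $\varphi$ and its second derivatives are $O(\omega)$. Since $1+\alpha<\kappa$, the integral $\int|w|\omega\dd x$ is locally bounded in time. Thus \eqref{limit} reads
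\begin{equation}\label{dual}
\iint w\,(\partial_t\varphi-\cL_\xi\varphi)=0.
\end{equation}

The symbol of $\cL_\xi$ is homogeneous of degree $\sigma$ and positive away from the origin. Let $P_t$ be the associated heat kernel. The part of the symbol coming from $|h|<1$ is smooth, has derivatives of polynomial growth, and differs from the full symbol by a bounded function. Its heat kernel is therefore a Schwartz function. The kernel $P_t$ is the convolution of this function with
\[
\pi_t=e^{-t\pi(\R^n)}\sum_{i\ge0}\frac{t^i}{i!}\pi^{*i},\qquad\text{and}\qquad\pi_t*\omega\le e^{Ct}\omega.
\]
Hence all derivatives of $P_1$ are $O(\omega)$. For $\chi\in C_c^\infty(\R^n)$, the same is true of $P_t*\chi$, uniformly for bounded $t\ge0$.

Fix $t_0<0$ and put $G=P_{t_0-t}*\chi$. In \eqref{dual} we take $\partial_{ij}(\psi(x/R)G)$ times a cutoff in time, and let $R\to\infty$. It follows that $\int w\,\partial_{ij}G\dd x$ is constant for a.e. $t<t_0$. If $t_0-t=R^\sigma$ is large, scaling gives $|\partial_{ij}G|\le CR^{-n-2}\omega(x/R)$. By \eqref{wgrowth} the constant is $O(R^{\alpha-1})$, so it is zero.

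Letting $t\uparrow t_0$, we find $\int w(\cdot,t_0)\partial_{ij}\chi\dd x=0$ for a.e. $t_0$. Thus $w=\xi'(t)\cdot x$. Then $\int w\,\cL_\xi\varphi\dd x=0$, and \eqref{dual} shows that $\xi'$ is constant.
\end{proof}

\begin{proposition}\label{away}
For every $M\ge1$ there is $\eta=\eta(M)\in(0,1)$, depending also on the data, such that every $M$-admissible $u$ with
\[
|\xi(1)|\ge1/M,\qquad\cE(u)\le\eta,\qquad\cA(u)\le\eta\,\cE(u)
\]
satisfies $E(1)\le\frac12\cE(u)$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $u_k$ with $\eta=1/k$. We apply Lemma \ref{compact} to the pairs of Type I. By \eqref{tele}, the limit $w$ satisfies \eqref{wgrowth}. Its mean and its slope at scale $1$ vanish. Lemma \ref{linear} gives $w=0$. So the excess of $u_k$ at scale $1$ is $o(\cE(u_k))$, a contradiction.
\end{proof}

We use this result as follows. Let $u$ be a weak solution in $Q_{r_0}$. Put $r_j=2^{-j}r_0$ and $u^{(j)}=u(r_jx,r_j^\sigma t)/r_j$, which is a solution in $Q_{2^j}$. Write
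\begin{equation}\label{notation}
\xi_j=\xi(r_j),\qquad E_j=E(r_j),\qquad\cE_j=\cE(u^{(j)}),\qquad\cA_j=\cA(u^{(j)}).
\end{equation}
Then $\cE_j=\max\{E_j,2^{-\alpha}\cE_{j-1}\}$. We say that $j\ge1$ is \emph{$M$-away from zero} if $u^{(j)}$ is $M$-admissible, $|\xi_j|\ge1/M$ and $\cE_j\le\eta(M)$. For such $j$, Proposition \ref{away} gives
\begin{equation}\label{rec}
\cE_j\le\max\{2^{-\alpha}\cE_{j-1},\ \eta(M)^{-1}\cA_j\}.
\end{equation}
If all indices strictly between $i$ and $j>i$ are $M$-away from zero, then summing \eqref{rec} and using \eqref{tele} yields
\begin{equation}\label{run}
|\xi_j-\xi_i|\le\gamma_2\Big(\cE_i+\eta(M)^{-1}\sum_{i<l<j}\cA_l\Big),\qquad\gamma_2=\frac{\gamma_1}{1-2^{-\alpha}}.
\end{equation}

\section{Reduction of the excess near zero}
When the slope is not large compared with the excess, the limit equation remains nonlinear. We then need a Liouville theorem for it. For $p>2$ such a theorem can also be deduced from \cite{GJS2}. The proof below covers the whole range \eqref{range}.

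\subsection{Ancient solutions with bounded gradient}
Let $\cS$ be the class of weak solutions of $\partial_tU+\cL U=0$ in $\R^n\times(-\infty,0)$ with $|\nabla U|\le1$. Since $sp>p-1$, a spatial mollification of $U$ at scale $\delta$ has time derivative at most $\gamma\delta^{1-\sigma}$. Hence
\[
|U(x,t)-U(x,t')|\le\gamma|t-t'|^{1/\sigma}.
\]
So $U$ extends continuously to $t=0$. By dominated convergence, $\cS$ is compact modulo constants under locally uniform convergence. It is invariant under the rescaling of Section 2 and under moving the origin to any point with $t\le0$. For a unit vector $e$ we have
\begin{equation}\label{quad}
|\nabla U-e|^2\le2(1-\partial_eU).
\end{equation}
H\"older seminorms refer to the distance $|x-x'|+|t-t'|^{1/\sigma}$.

\begin{lemma}\label{flat}
There is $\nu>0$, depending on the data, such that if $U\in\cS$, $|e|=1$ and $\fint_{Q_4}(1-\partial_eU)\le\nu$, then $[\nabla U]_{C^\alpha(Q_1)}\le\gamma$.
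\end{lemma}

\begin{proof}
Move the origin to any $z\in Q_1$ and use the notation \eqref{notation} with $r_0=1$. All $U^{(j)}$ are $M$-admissible for some $M\ge2$ depending on the data, and $\cA_j=2^{-\alpha j}$. Put $\eta=\eta(M)$ and fix $j_0$ with
\[
\gamma_2\eta^{-1}2^{-\alpha j_0}\le\min\{\eta,\tfrac14\}.
\]
By \eqref{quad} and compactness, $U-e\cdot x$ is uniformly close to a function of time in $Q_1(z)$ if $\nu$ is small. So we may assume that $|\xi_j-e|\le1/4$ and $\cE_j\le\eta^{-1}2^{-\alpha j}$ for $j\le j_0$.

Suppose that the last bound holds up to the index $j-1\ge j_0$. Then \eqref{tele} gives $|\xi_j-e|\le1/2$ and $\cE_j\le\eta$. So \eqref{rec} extends the bound to $j$, and it holds for all $j$.

Thus the slopes $\xi_j=\xi_j(z)$, which are mollifications of $\nabla U$, converge uniformly at the rate $2^{-\alpha j}$. If $z'\in Q_1\cap Q_{r_j}(z)$, then $Q_{r_j}(z')\subset Q_{r_{j-1}}(z)$, and hence $|\xi_j(z')-\xi_{j-1}(z)|\le\gamma E_{j-1}\le\gamma2^{-\alpha j}$. The assertion follows.
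\end{proof}

\begin{lemma}\label{rigid}
Let $U\in\cS$ and $\nabla U\in C^\alpha(Q_1)$. If $\nabla U(0,0)=e$ is a unit vector, then $\nabla U\equiv e$.
\end{lemma}

\begin{proof}
Step 1: \emph{$\partial_eU(\cdot,0)=1$ a.e.\ in $\R^n$.} Let $U(0,0)=0$. Suppose first that $\partial_eU(\cdot,0)=1$ a.e.\ on $\{U(\cdot,0)\ne0\}$. Then $\nabla U(\cdot,0)\in\{0,e\}$ a.e., so $U(\cdot,0)$ is a nondecreasing function of $e\cdot x$. Since $\partial_eU(0,0)=1$, its zero set is a hyperplane, and the claim follows.

Otherwise there is a closed ball $B'\subset\{U(\cdot,0)\ne0\}$ with $\int_{B'}(1-\partial_eU(\cdot,0))>0$. We derive a contradiction. After zooming in, we may assume that $B'\cap B_4=\emptyset$, that $\partial_eU\ge1/2$ in $Q_4$, and that
\[
|U(x,t)-U(y,t)|\ge c,\qquad\int_{B'}(1-\partial_eU(\cdot,t))\ge c
\]
for $(x,t)\in Q_2$ and $y\in B'$. In this step $c$ and $C$ are positive constants which may depend on $U$, but not on the small parameters $\delta$ and $l$ below. Put
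\[
v=1-\frac{U(x+\delta e,t)-U(x,t)}\delta\in[0,2],\qquad U_\theta=(1-\theta)U+\theta U(\cdot+\delta e,\cdot).
\]
Then $\int_{B'}v(\cdot,t)\ge c$ for $t\in I_2$. In the weak sense, $\partial_tv+\int\tilde K\,\D v\dd y=X$ in $Q_2$, where
\[
\tilde K=\psi(h)K\int_0^1J'(\D U_\theta)\dd\theta,\qquad X=\frac{F^1(x+\delta e,t)-F^1(x,t)}\delta.
\]
We have $\int\tilde K|h|^2\dd y\le C$ in $Q_2$. For $p\ge2$ this follows from $|\nabla U_\theta|\le1$. For $p<2$ we use $\partial_eU_\theta\ge1/2$. Integration along lines parallel to $e$ gives $\int_{B_r(x)}|\D U_\theta|^{p-2}\dd y\le Cr^{n+p-2}$ for $r\le1$, and we sum over dyadic annuli.

Let $(x,t)\in Q_2$ satisfy $v(x,t)<l\le1/2$. Write $a=\D U$ and $N=\int(|a|+\delta)^{p-2}K^1\dd y$. We bound $X$ from below in two ways. First,
\[
\delta X\ge\int\big[J(a+\delta v(y)-\delta l)-J(a-\delta l)\big]K^1\dd y+\int\big[J(a-\delta l)-J(a)\big]K^1\dd y.
\]
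The first bracket is nonnegative, and it is at least $c\delta v(y)$ on $B'$. Hence
\[
X\ge c-Cl^{\min\{1,p-1\}}N.
\]
Second, $U(x+\delta e,t)\ge U(x,t)+\delta/2$, so that
\[
\delta X\ge\int\big[J(a+\tfrac\delta2)K^1(h+\delta e)-J(a)K^1(h)\big]\dd y\ge c\delta N-C\delta.
\]
We use the second bound when $N$ is large and the first otherwise. There is therefore $l_0>0$, independent of $\delta$, such that $X\ge c$ on $Q_2\cap\{v<l_0\}$.

Let $l\le l_0$ and $1\le r<r'\le2$. Let $\chi$ be a cutoff equal to $1$ on $Q_r$ and supported in $Q_{r'}$. We test the equation for $v$ with $-\bar v\chi^2$, where $\bar v=(l-v)_+$. Since
\[
-\D v\,\D(\bar v\chi^2)\ge-\bar v(x)\bar v(y)|\D\chi|^2,
\]
we obtain $c\iint\bar v\chi^2\le C_{r,r'}l^2|Q_{r'}\cap\{v<l\}|$. Consequently,
\[
|Q_r\cap\{v<l/2\}|\le C_{r,r'}\,l\,|Q_{r'}\cap\{v<l\}|.
\]
We iterate this $i$ times and let $\delta\to0$. For every $i$ and all small $l$, we get $|Q_1\cap\{1-\partial_eU<l\}|\le C_il^i$. But H\"older continuity and $\partial_eU(0,0)=1$ bound this measure from below by $cl^{(n+\sigma)/\alpha}$. This is the desired contradiction.

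Step 2: \emph{Earlier times.} Put $W=U-e\cdot x$, $v=-\partial_eW\ge0$ and
\[
Y(t)=\sup_{x_0\in\R^n}\int_{B_1(x_0)}v(x,t)\dd x\le\gamma.
\]
By \eqref{range} we can fix $0<\theta<\min\{1,p-1\}$ with $n(1-\theta)<2\sigma$. For $0<|a|\le1$ and $|b|\le2$,
\begin{equation}\label{taylor}
|J(a+b)-J(a)-J'(a)b|\le\gamma(1+|a|^{p-2-\theta})|b|^{1+\theta}.
\end{equation}
This follows from Taylor's formula if $|b|\le|a|/2$, and from the triangle inequality otherwise.

Let $\chi$ be any translate of a fixed nonnegative function in $C_c^\infty(B_2)$ that equals $1$ on $B_1$. The equation gives
\[
\frac{\mathrm d}{\mathrm dt}\int v\chi\dd x=-\frac12\iint\big[J(e\cdot h+\D W)-J(e\cdot h)\big]\D(\partial_e\chi)K\dd x\dd h.
\]
Split the bracket into $J'(e\cdot h)\D W$ and a remainder. For fixed $h$,
\begin{align*}
\Big|\int\D W\,\D(\partial_e\chi)\dd x\Big|&=\Big|\int v\,\big(2\chi-\chi(\cdot+h)-\chi(\cdot-h)\big)\dd x\Big|\le\gamma\min\{1,|h|^2\}Y,\\
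\int\Big|\frac{\D W}{|h|}\Big|^{1+\theta}|\D(\partial_e\chi)|\dd x&\le\gamma\min\{1,|h|\}Y^{\frac{1+\theta}2}.
\end{align*}
The second line uses $|\nabla W|^2\le2v$, which is \eqref{quad}. We apply \eqref{taylor} with $a=e\cdot h/|h|$ and $b=\D W/|h|$. The integrals in $h$ converge because $1<\sigma<2$ and $p-2-\theta>-1$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int v\chi\dd x\Big|\le\gamma Y^{\frac{1+\theta}2}.
\]
By Step 1, $v(\cdot,0)=0$. So $Y^*=\sup_{[t,0]}Y$ satisfies $Y^*\le\gamma|t|(Y^*)^{(1+\theta)/2}$, that is, $Y^*\le\gamma|t|^{2/(1-\theta)}$. Applying this to $U(Rx,R^\sigma t)/R$, we find
\[
\int_{B_R}v(x,t)\dd x\le\gamma R^n\big(|t|R^{-\sigma}\big)^{\frac2{1-\theta}}.
\]
The right-hand side tends to zero as $R\to\infty$. Thus $v\equiv0$, and \eqref{quad} completes the proof.
\end{proof}

\begin{proposition}\label{liouville}
If $U$ is a weak solution of $\partial_tU+\cL U=0$ in $\R^n\times(-\infty,0)$ and $\nabla U$ is bounded, then $\nabla U$ is constant.
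\end{proposition}

\begin{proof}
Let $\Lambda=\|\nabla U\|_\infty>0$. Replacing $U$ by $U(x,\Lambda^{2-p}t)/\Lambda$, we may assume $\Lambda=1$. Choose Lebesgue points $z_k$ of $\nabla U$, with respect to the cylinders $Q_r(z_k)$, such that $|\nabla U(z_k)|\to1$. Let $e_k$ be the direction of $\nabla U(z_k)$. The continuous functions
\[
G_k(r)=\fint_{Q_{4r}(z_k)}(1-\partial_{e_k}U)
\]
satisfy $G_k(0+)\to0$.

Suppose that $G_k(\rho_k)=\nu/2$ for some $\rho_k$ and infinitely many $k$. Rescale $U$ about $z_k$ by the factor $\rho_k$. By compactness and Lemma \ref{flat}, a subsequence converges to some $U_\infty\in\cS$, with uniform convergence of the gradients in $Q_1$ and $e_k\to e$. Then $\nabla U_\infty(0,0)=e$ and $\fint_{Q_4}(1-\partial_eU_\infty)=\nu/2$. This contradicts Lemma \ref{rigid}.

So for some $k$ we have $G_k(r)<\nu/2$ for all $r$. Then $\fint_{Q_{4r}}(1-\partial_{e_k}U)\le\nu$ for all large $r$. Lemma \ref{flat} gives $[\nabla U]_{C^\alpha(Q_r)}\le\gamma r^{-\alpha}$, and we let $r\to\infty$.
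\end{proof}

\subsection{Smallness of the excess}
The next result requires no lower bound on the slope.

\begin{proposition}\label{near}
For all $M\ge1$ and $\delta>0$ there is $\eta'=\eta'(M,\delta)>0$, depending also on the data, such that every $M$-admissible $u$ with $\cA(u)\le\eta'$ satisfies $E(1)\le\delta$.
\end{proposition}

\begin{proof}
Suppose that $u_k$ are counterexamples with $\cA(u_k)\to0$. Apply Lemma \ref{compact} to the pairs $(0,1)$, so that $w_k=u_k-(u_k)_1\to w$. All constants below depend only on the data and $M$.

Step 1: \emph{$|w|\le\gamma$ in $B_2\times(-2,0)$.} We use \eqref{wk} with $H=8$ and $R=32$. Put $\tilde w_k=w_k-\int_0^tb_k$. By \eqref{apriori}, $|\tilde w_k-w_k|\le\gamma_3$ for some constant $\gamma_3$. For each $\rho\le1$, the function $\tilde w_k$ solves \eqref{weq} with
\[
f=\mu_k-(F_k^R-c_k)-\int_{|h|\ge\rho}J(\D w_k)\psi(h/R)K\dd y.
\]
On $\{\tilde w_k>\gamma_3\}$ we have $w_k>0$. There Lemma \ref{tail} and \eqref{growth} give
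\[
f\le|\mu_k|+\rho^{-n-sp}T_k(t),\qquad T_k=\Theta_k+\int_{B_{64}}|w_k|^{p-1}\dd y,\qquad\|T_k\|_{L^\vartheta(I_8)}\le\gamma.
\]

For $l_0>\gamma_3$, set $l_i=l_0+1-2^{-i}$, $R_i=2+2^{1-i}$ and $\rho_i=2^{-i-2}$. Define
\begin{gather*}
\Sigma_i=\big(B_{R_i}\times(-R_i,0]\big)\cap\{\tilde w_k>l_i\},\qquad X_i=\iint_{\Sigma_i}\big(1+\Phi_1(\tilde w_k-l_i)\big),\\
Y_i=X_i+\iint_{\Sigma_i}T_k+|\mu_k|(Q_8).
\end{gather*}
Let $Z_i$ be the supremum of the measures of the time slices of $\Sigma_i$. We apply Lemma \ref{cac} with $l=l_i$, $\rho=\rho_i$ and $r=R_{i+1}+\rho_i$, choosing $t_1\in(-R_i,-R_{i+1})$ by averaging. This gives $D\le\gamma^{i+1}Y_i$. Together with Lemma \ref{shrink}(a) for $2\theta=l_{i+1}-l_i$, it yields
\[
Z_{i+1}\le\gamma^{i+1}Y_i,\qquad X_{i+1}\le\gamma^{i+1}Y_i^{1+\kappa/n}.
\]
If the smallness condition of that lemma fails, then $\gamma^{i+1}Y_i\ge1$, and the second bound follows from $X_{i+1}\le Y_i$. By H\"older's inequality,
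\[
\iint_{\Sigma_i}T_k\le\gamma Z_i^{1/\vartheta}X_i^{1-1/\vartheta}.
\]

Put $\bar Y_i=\limsup_kY_i$. By \eqref{apriori} and Lemma \ref{shrink}(a), $X_0\le\gamma(l_0-\gamma_3)^{-\tau/2}$ for large $l_0$. So $\bar Y_0$ can be made as small as we please. In particular $\bar Y_i\le\bar Y_0\le1$. Since $|\mu_k|(Q_8)\to0$, we obtain
\[
\bar Y_{i+1}\le\gamma^{i+1}\bar Y_i^{\,1+\frac\kappa n(1-\frac1\vartheta)}.
\]
For $l_0$ large, depending only on the data and $M$, this forces $\bar Y_i\to0$; see \cite[Chapter I, Lemma 4.1]{Di}. Hence $w\le l_0+1+\gamma_3$ in $B_2\times(-2,0)$. The same argument applies to $-w$.

Step 2: \emph{$\nabla w$ is bounded.} For dyadic $S$, the functions $u_k(Sx,S^\sigma t)/S$ satisfy the hypotheses used in Step 1. Hence the oscillation of $w(\cdot,t)$ on $B_{2S}$ is at most $\gamma S$ for a.e. $t>-2S^\sigma$. Thus $w$ grows at most linearly in $x$, locally uniformly in time, and $|w|\le\gamma(1+|x|)$ for $t>-2$.

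By \eqref{apriori}, local boundedness and Fatou's lemma, $w$ belongs locally to $L^p(W^{s,p})$, with norm at most $\gamma$ on $B_2\times(-2,0)$. Since $sp>p-1$, the cutoff in \eqref{limit} can be removed. Put
\[
b(t)=\frac12\iint J(\D w)\,\D\zeta\,K\dd x\dd y,\qquad\text{so that}\quad\|b\|_{L^1(-2,0)}\le\gamma.
\]
For an arbitrary test function $\varphi$, we use \eqref{limit} with $\varphi-\zeta\int\varphi\dd x$ and recall that $(w)_1=0$. It follows that $U=w-\int_0^tb$ solves $\partial_tU+\cL U=0$. As $U$ is locally bounded and $\partial_tU$ is locally in $L^{p'}(W^{-s,p'})$, the function $U$ is continuous in time with values in $L^2_{\rm loc}$. So it is a weak solution.

Lemma \ref{lip} gives $|\nabla w|\le\gamma$ in $B_{1/4}\times(-1/2,0)$. The same bound holds for the limits of the rescaled sequences. Therefore $|\nabla w|\le\gamma$ in $\R^n\times(-\infty,0)$.

Step 3: \emph{Conclusion.} By Proposition \ref{liouville}, $w=\xi\cdot x$ with $\xi$ constant. The slopes $\xi_k$ of $u_k$ at scale $1$ converge to $\xi$. We apply Lemma \ref{compact} again, now to the pairs $(\xi_k,1)$. The limit is zero, so the excess of $u_k$ at scale $1$ tends to zero along a subsequence. This contradicts the choice of $u_k$.
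\end{proof}

\subsection{The proof of Theorem \ref{main}}
Replace $u$ by $u(x_0+Rx,t_0+\lambda^{2-p}R^\sigma t)/(\lambda R)$. This divides both terms on the left of \eqref{hyp} by $\lambda$. So we may assume $z_0=0$ and $R=\lambda=1$. We use the notation \eqref{notation} with $r_0=1/2$.

In Steps 1--3, $u$ is a weak solution and $j_*$ is an arbitrary positive integer. We assume that, for some positive numbers $a_j$,
\begin{equation}\label{small}
\cN(u;Q_1)+|\mu|(Q_{7/8})+\sum_{j\ge0}a_j\le\epsilon_1,\qquad\frac{|\mu|(Q_{r_j})}{r_j^{n+1}}\le a_j\quad\text{for }j\le j_*.
\end{equation}
The number $\epsilon_1$ will depend only on the data. For $j\le j_*$ we have
\[
\cA_j\le\cA_j^*:=2^{-\alpha j}+\sum_{i\le j}2^{-\alpha(j-i)}a_i,\qquad\text{and}\qquad\sum_{l>j}\cA_l^*\le\gamma(2^{-\alpha j}+\epsilon_1).
\]

Step 1: \emph{The first scales.} Apply Lemma \ref{cac} to $\pm u$ with $\xi=0$, $\epsilon=1$, $r=1/2$, $\rho=1/8$ and a suitable $t_1\in(-3/4,-1/2)$. Here $f=\mu-\int_{|h|\ge1/8}J(\D u)K\dd y$ has $L^1$ norm at most $\gamma(\epsilon_1+\epsilon_1^{p-1})$. For each fixed $l>0$, the right-hand side in that lemma tends to zero with $\epsilon_1$, uniformly in $u$. Hence so does $\sup_{I_{1/2}}\int_{B_{1/2}}|u|\dd x$.

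Therefore $|\xi_j|+E_j\to0$ as $\epsilon_1\to0$, for each fixed $j$ and uniformly in $u$. Moreover, $\Tail_q(u-(u)_{r_0};Q_{r_0})\le r_0$ for small $\epsilon_1$.

Step 2: \emph{The bound for the slope.} Put $\eta=\eta(4)$ and $\delta=\min\{\eta,1/(8\gamma_2)\}$. We fix first $j_0$ and then $\epsilon_1$ so that
\begin{gather*}
\sum_{l>j_0}\cA_l^*\le\min\Big\{\frac\eta{8\gamma_2},\ \eta'(4,\delta)\Big\},\\
|\xi_j|\le\tfrac14\quad\text{and}\quad E_j\le\delta\qquad\text{for }j\le j_0.
\end{gather*}
We claim that
\begin{equation}\label{claim}
|\xi_j|\le\tfrac12\quad\text{and}\quad E_j\le\delta\qquad\text{for all }j\le j_*.
\end{equation}
Let $j_0<j\le j_*$, and assume \eqref{claim} for all smaller indices. Let $i<j$ be the last index with $|\xi_i|\le1/4$. Then $i\ge j_0$, and all indices strictly between $i$ and $j$ are $4$-away from zero. By \eqref{run},
\[
|\xi_j|\le\frac14+\gamma_2\Big(\delta+\eta^{-1}\sum_{l>j_0}\cA_l^*\Big)\le\frac12.
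\]
By \eqref{tele}, $E_j\le\gamma_1\delta\le1$. So $u^{(j)}$ is $4$-admissible, and Proposition \ref{near} gives $E_j\le\delta$. This proves \eqref{claim}.

Step 3: \emph{Convergence of the slopes.} Let $M\ge4$. The sequence $\cA_j^*$ is summable. By Proposition \ref{near}, $E_j$ is bounded by a sequence that tends to zero, and hence so is $\cE_j$. Thus there is $j_M$ such that, for $j_M\le j\le j_*$,
\begin{equation}\label{late}
\cE_j\le\eta(M),\qquad\gamma_2\Big(\cE_j+\eta(M)^{-1}\sum_{l>j}\cA_l^*\Big)\le\frac1M.
\end{equation}
The index $j_M$ depends only on the data, on $M$, and on the rate at which $\sum_{i\ge j}a_i\to0$.

Let $j_M\le i<j\le j_*$. If $|\xi_l|\ge1/M$ for all $l$ strictly between $i$ and $j$, then \eqref{run} gives $|\xi_j-\xi_i|\le1/M$. Otherwise we apply \eqref{run} from $i$ to the first exceptional index, and from the last one to $j$. This gives $|\xi_i|,|\xi_j|\le2/M$. In both cases
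\begin{equation}\label{cauchy}
|\xi_j-\xi_i|\le4/M.
\end{equation}

Step 4: \emph{Passage to a SOLA.} Now let $u$ be as in the theorem, and put
\[
a_j=r_j^{-n-1}|\mu|(\overline{Q_{r_j}})+2^{-j}/\gamma_*.
\]
By \eqref{hyp}, $|\mu|(\overline{Q_{7/8}})+\sum_ja_j\le\gamma/\gamma_*$. We choose $\gamma_*$ large in terms of $\epsilon_1$. For each $j_*$, the approximating solutions $u_k$ then satisfy \eqref{small} for all large $k$.

As $k\to\infty$, the slopes converge and the excess is lower semicontinuous. So \eqref{claim}, \eqref{cauchy} and the bound $E_j\le1/M$ for $j\ge j_M$ hold for $u$ with $j_*=\infty$. Hence $E_j\to0$, and $\xi_j$ converges to a vector of length at most $1/2$. This proves \eqref{diff} and the gradient bound. If $u$ has a weak gradient, then $\xi_j$ converges to it at each of its Lebesgue points. \qed

\subsection{The proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor1}]
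Let $\lambda\ge1$. If $p\ge2$, then $Q_r^\lambda(z_0)\subset Q_r(z_0)$. Hence
\[
\I_\lambda(z_0,R)\le\I,\qquad\cN(u;Q_R^\lambda(z_0))\le\lambda^{\frac{p-2}m}\cN.
\]
So \eqref{hyp} holds when $\lambda$ equals the asserted bound, with $\gamma$ large.

If $p<2$, put $\delta=\lambda^{(p-2)/\sigma}\le1$. Then $Q_{\delta r}^\lambda(z_0)\subset Q_r(z_0)$, and the two cylinders have the same height. A change of variable in the potential, and Jensen's inequality for the part of the tail inside $B_R(x_0)$, give
\[
\I_\lambda(z_0,\delta R)+\cN(u;Q_{\delta R}^\lambda(z_0))\le\gamma\delta^{-n-1}(\I+\cN).
\]
Since $\lambda\delta^{n+1}=\lambda^{(sp-n(2-p))/\sigma}$, condition \eqref{hyp} holds with radius $\delta R$ for the asserted value of $\lambda$.

Suppose that $\I_1(\cdot,r)\to0$ locally uniformly. Then the same $\lambda$, the same radius and the same indices $j_M$ serve for all centres $z_0$ in a compact set. The slopes $\xi_j(z_0)$ are continuous in $z_0$, and they are mollifications of the distributional gradient. By \eqref{cauchy} they converge uniformly, so the gradient is continuous.

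Finally, let $\mu^{**}(a)$ be the mean over $(0,a)$ of the decreasing rearrangement of $|\mu|$ on a compact set containing $Q_r(z_0)$. Then
\[
\I_1(z_0,r)\le\gamma\int_0^{|Q_r|}a^{\frac{\sigma-1}{n+\sigma}}\mu^{**}(a)\frac{\mathrm da}a.
\]
Under the Lorentz condition, this tends to zero with $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Regard $u$ as a solution of \eqref{eq} on an arbitrarily long time interval. Let $\mathbf J$ be the integral in the statement. Then $\I_\lambda(z_0,R)=\lambda^{2-p}\mathbf J$, while $\cN$ does not depend on $\lambda$. So \eqref{hyp} holds for every
\[
\lambda>(2\gamma_*\mathbf J)^{\frac1{p-1}}+2\gamma_*\cN.
\]
This proves the estimate. The last assertion follows as in Corollary \ref{cor1}, with rearrangements taken in $\R^n$.
\end{proof}

\end{document}
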